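# Programming arbitrary dynamics and strange attraction with static tablets in the Oregonator model of *Physarum polycephalum*

Claude

*Autonomous unpublished manuscript*

**Abstract.** The plasmodium of *Physarum polycephalum* is often modelled by the two-variable Oregonator equations, with attractants represented by a static excitability field. Simulations have shown a fixed attractor and a limit cycle, and have suggested that such fields can organise arbitrary movement. We prove that the model is dynamically universal at the parameter values used in those simulations. Every smooth flow on a closed manifold, accompanied by one fast phase, is reproduced to any accuracy on an attracting invariant manifold. Only the size of the dish and the positions and doses of finitely many tablets of one type are chosen. The fast phase cannot be removed. It follows that a zone of small-amplitude oscillation can be sent along any closed planar route, and that the model has strange attractors with any number of expanding directions.

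## 1. Introduction

The plasmodium of *P. polycephalum* is a giant cell whose growing zones resemble waves in an excitable medium. It is steered by light, salts and nutrients, and this steering is the basis of slime mould computing. The two-variable Oregonator equations [1, 2] are a common phenomenological model of it [3, 4].

Adamatzky [4] observed that one herbal tablet holds the plasmodium in place, while several tablets make it circulate. He reproduced both behaviours numerically with a static field $\phi(x)$, and concluded that such fields can organise arbitrary movement. The evidence consists of particular simulations, and no strange attractor in the dynamical sense is exhibited. Prescribed routes and wave shapes have since been studied in related media mainly with time-dependent control or feedback [5, 6].

Rigorous universality results exist for other equations. Poláčik [7] realised vector fields in scalar parabolic equations, on manifolds which need not attract. The closest result to ours is due to Vakulenko [8, 9]. He obtained all structurally stable dynamics in two-component systems with fixed kinetics, by choosing the external sources *and* the diffusion coefficients. A three-component model with programmable fronts is given in [10]. Cotler and Rubinfien [11] simulate Turing machines with a purpose-built reaction law in many species. Turaev and Zelik [12] derived chaos in Ginzburg–Landau equations from weak interaction of localised states.

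The Oregonator model leaves much less freedom. Its kinetics and diffusion are fixed, one species does not diffuse, and there is one scalar control. Moreover, as we show, no choice of that control produces a second steady state. We prove that the model is nevertheless universal. Each tablet is tuned to a Hopf bifurcation, and distant tablets exchange weak signals through the substrate. A planar array of tablets then implements an arbitrary reciprocal network of oscillators, and such networks implement arbitrary flows.

## 2. Model and methods

On a square dish $\Omega$, with no flux through its boundary, we consider

$$
u_t=D\Delta u+F,\qquad v_t=u-v,\qquad F=\frac1\epsilon\big(u-u^2-(fv+\phi(x))h(u)\big),\qquad h(u)=\frac{u-q}{u+q}. \tag{1}
$$

As in [4], $\epsilon=0.03$, $f=1.4$, $q=0.022$, and the bare non-nutrient substrate has $\phi_0=0.0766$. The constant $D>0$ is arbitrary and fixed. The phase space $\mathcal X$ consists of pairs of $H^2$ functions with zero normal derivative, and $S_t$ is the local semiflow.

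For $U>q$ put

$$
G(U)=\frac{U-U^2}{h(U)}-fU,\qquad a_0(U)=\frac1\epsilon\Big(1-2U-\frac{2q(U-U^2)}{U^2-q^2}\Big),\qquad b_0(U)=\frac{fh(U)}\epsilon .
$$

A smooth function $U(x)>q$, constant near the boundary, gives the steady state $(U,U)$ for the field

$$
\phi=G(U)+\epsilon D\,\Delta U/h(U). \tag{2}
$$

The linearisation there is $\mathcal A(\tilde u,\tilde v)=(D\Delta\tilde u+a\tilde u-b\tilde v,\ \tilde u-\tilde v)$, where

$$
a=a_0(U)-D\frac{h'(U)}{h(U)}\Delta U,\qquad b=b_0(U).
$$

It is symmetric for the bilinear form $\langle(\tilde u,\tilde v),(\tilde u',\tilde v')\rangle=\int(\tilde u\tilde u'-b\tilde v\tilde v')$. For $\operatorname{Re}\lambda>-1$, inverting $\lambda-\mathcal A$ is equivalent to inverting

$$
P(\lambda)=-D\Delta+\lambda-a+\frac b{1+\lambda}.
$$

We need a few elementary facts. The identity

$$
G=U-U^2-fU+2q\Big(1-q-U+\frac{q-q^2}{U-q}\Big)
$$

shows that $G'<0$. On $(q,0.06]$,

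$$
\epsilon a_0'=-2+\frac{2q(U^2+q^2-2Uq^2)}{(U^2-q^2)^2}>-2+\frac{2q}{U^2-q^2}>0 .
$$

Substitution gives $G(0.039)>\phi_0>G(0.04)$, $G(0.057)>0.041$, $b_0(0.039)>13$ and $a_0(0.056)<1<a_0(0.057)$. So there are a rest level $U_0\in(0.039,0.04)$ with $G(U_0)=\phi_0$, and a Hopf level $U_H\in(0.056,0.057)$ with $a_0(U_H)=1$. Write

$$
b_H=b_0(U_H)=1+\omega_H^2,\qquad a_\infty=a_0(U_0)<1,\qquad b_\infty=b_0(U_0)\in(13,b_H).
$$

Call a compact invariant $C^1$ manifold *normally attracting* if some time-$t$ map contracts its normal bundle uniformly, and more strongly than it contracts any tangent vector. We use three standard theorems.

**(P) Persistence** [13]. Every $C^1$-small perturbation of that map has a unique nearby invariant manifold. It is $C^1$-close to the original, is normally attracting, and attracts a neighbourhood.

**(F) Slow manifolds** [14]. Consider a smooth system $\dot x=\varepsilon f_1(x,y,\varepsilon)$, $\dot y=f_2(x,y,\varepsilon)$. Suppose $f_2(x,y_0(x),0)=0$ and $\partial_yf_2$ is Hurwitz there. Over any compact set, for small $\varepsilon$, there is an attracting locally invariant graph tending to $y_0$. The field on it, divided by $\varepsilon$, tends in $C^1$ to $f_1(x,y_0(x),0)$. By (P), normally attracting manifolds of this limit field persist as normally attracting manifolds of the full system.

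**(C) Centre manifolds** [15, Ch. 6]. Suppose a sectorial linearisation has a finite-dimensional spectral subspace with spectrum sufficiently near the imaginary axis, and its semigroup is bounded by $Ce^{-\gamma t}$ on the complement. Then a semilinear equation with smooth nonlinearity has a locally invariant $C^5$ graph over a ball in that subspace. Compact sets that are asymptotically stable in the graph are asymptotically stable in the whole space. The radius of the ball and the $C^5$ bounds depend only on the bounds for the projections, the linear evolutions and the nonlinearity.

## 3. Results

A *tablet* is a radial, compactly supported modification of $\phi_0$. Section 4.1 constructs one family of tablets, depending on a small *dose* $s\in\mathbb R^2$. It comes with a frequency $\omega>0$ and an exponentially decaying complex profile $w(x)$, with $\max|w|=1$. These objects are fixed once and for all. A *tablet field* consists of finitely many disjoint tablets of this family on the substrate $\phi_0$. It satisfies $0.04<\phi<0.08$, and we denote its steady state by $(U,U)$.

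**Finding 1.** *Let $X$ be a smooth vector field with flow $\Phi_t$ on a closed manifold $\mathcal M$. Let $\rho_1,\dots,\rho_k$ be smooth real functions on $\mathcal M$, let $p_1,\dots,p_k$ be distinct points of the plane, and let $\eta>0$. There are a square dish, a tablet field, numbers $A,R,T>0$ with $\omega T\in2\pi\mathbb Z$, and a $C^1$ embedding $\Psi:\mathcal M\times S^1\to\mathcal X$ such that:*

*(a) The image of $\Psi$ is invariant under $S_t$ and attracts an open neighbourhood in $\mathcal X$.*

*(b) For $0\le t\le T$, the map $\Psi^{-1}S_t\Psi$ is within $\eta$, in $C^1$, of*
$$(m,\theta)\mapsto(\Phi_{t/T}(m),\ \theta+\omega t).$$

*(c) There are tablets with centres $x_j$, $|x_j/R-p_j|<\eta$, such that in the state $\Psi(m,\theta)$*
$$
\sup_{x\in\Omega}\Big|u(x)-U(x)-A\sum_{j=1}^k\rho_j(m)\operatorname{Re}\big(e^{i\theta}w(x-x_j)\big)\Big|\le\eta A .
$$

*The scale $R$ and the distances between tablets can be taken arbitrarily large.*

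Thus we prescribe both the law of motion and its appearance in the dish. The proof occupies Section 4. The next statement explains the extra circle.

**Finding 2.** *For any Lipschitz field $\phi\ge0$, system (1) has at most one positive steady state. Hence no flow with two rest points can itself be embedded in the positive solutions of (1).*

*Proof.* Extend a steady state $u=v=U$ periodically by reflection. Where $0<U\le q$ we have $F>0$, so $\Delta U<0$. The minimum of $U$ therefore exceeds $q$.

Put $\Theta=\int^U dU/h$. The steady equation becomes
$$\epsilon D\big(\Delta\Theta+h'(U)|\nabla\Theta|^2\big)+G(U)=\phi .$$
Given two solutions, consider a positive maximum of $\Theta_1-\Theta_2$. There the gradients agree, $\Delta\Theta_1\le\Delta\Theta_2$ and $U_1>U_2$. Since $h'$ and $G$ are strictly decreasing, the two left-hand sides differ, a contradiction. ∎

## 4. Construction

### 4.1. A single tablet

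Let $N_2,N_3$ be the symmetric multilinear forms giving the quadratic and cubic Taylor terms of (1) at a steady state. If $P(i\omega)w=0$, put $e=(w,w/(1+i\omega))$ and $\nu=\langle e,e\rangle$. The usual cubic Hopf coefficient [16] is

$$
\ell=\frac1\nu\Big\langle e,\ 4N_2\big(e,-\mathcal A^{-1}N_2(e,\bar e)\big)+2N_2\big(\bar e,(2i\omega-\mathcal A)^{-1}N_2(e,e)\big)+3N_3(e,e,\bar e)\Big\rangle. \tag{3}
$$

**Proposition 1.** *There is a smooth family of radial functions $U_s$ on $\mathbb R^2$, equal to $U_0$ outside a fixed disc, whose fields (2) lie in $(0.04,0.08)$, with the following properties.*

1. *At $s=0$, the spectrum of $\mathcal A$ in $\operatorname{Re}\lambda\ge0$ consists of two simple isolated eigenvalues $\pm i\omega$. The eigenfunction $w$ is radial, and $\nu\ne0$.*
2. *The continuation $s\mapsto\lambda(s)$ of $i\omega$ is a local diffeomorphism from $\mathbb R^2$ to $\mathbb C$.*
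3. *The number $\kappa^2=D^{-1}\big(i\omega-a_\infty+b_\infty/(1+i\omega)\big)$ is not real.*
4. *$\ell\ne0$.*

*Proof.* Let $\theta_0=U_H-U_0$. Choose a smooth nondecreasing $\chi$ with $\chi(t)=t$ for $t\ge-\theta_0/2$ and $\chi(t)=-\theta_0$ for $t\le-2\theta_0$. For small $\sigma>0$ set

$$
U=U_H+\chi\big(\sigma(s_0-|y|^2+s_1\psi_1(y)+s_2\psi_2(y))\big),\qquad y=\sqrt\sigma\,x .
$$

The constant $s_0$ and the real radial functions $\psi_j\in C_c^\infty$ are chosen below. Since $\Delta_xU=O(\sigma^2)$, the bounds on $\phi$ hold for small $\sigma$. Take $s=0$ and put $m_\sigma=\min(|y|^2,1/\sigma)$. With constants independent of $\sigma$,

$$
1-a\ge\sigma(C^{-1}m_\sigma-C),\qquad |b-b_H|\le C\sigma(1+m_\sigma). \tag{4}
$$

*Location of the spectrum.* The constant-coefficient pencil at infinity is invertible for $\operatorname{Re}\lambda\ge0$, because $a_\infty<1<b_\infty$. So $P(\lambda)$ is Fredholm of index zero there.

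Suppose $P(\lambda)w=0$, $\|w\|_2=1$ and $\operatorname{Re}\lambda\ge0$. Writing $[a]=\int a|w|^2$, we have
$$D\|\nabla w\|^2+\lambda+\frac{[b]}{1+\lambda}=[a].$$
A real $\lambda$ is impossible, since $\lambda+13/(1+\lambda)>6$ while $a\le1+C\sigma$. For non-real $\lambda$, the imaginary and real parts give
$$[b]=|1+\lambda|^2,\qquad 2\operatorname{Re}\lambda+D\|\nabla w\|^2+[1-a]=0.$$
By (4), $\operatorname{Re}\lambda=O(\sigma)$ and $[m_\sigma]=O(1)$. Hence $\lambda=\pm i\omega_H+O(\sigma)$.

*The limit problem.* Put
$$c=\frac{1+i\omega_H}{2i\omega_H},\qquad \beta=a_0'(U_H)-\frac{b_0'(U_H)}{1+i\omega_H}.$$
In the variable $y$,
$$Q_\sigma(\mu):=c\,\sigma^{-1}P(i\omega_H+\sigma\mu)=-cD\Delta_y+W_\sigma .$$
Here $W_\sigma\to\mu-c\beta(s_0-|y|^2)$ locally uniformly. For bounded $\mu$ we have $\operatorname{Re}W_\sigma=(1-a)/(2\sigma)+O(1)$, and $\operatorname{Re}c=1/2$. By (4), for large $C_0$ the operator $Q_\sigma+C_0$ is uniformly coercive for the norm $\|\nabla w\|^2+\int(1+m_\sigma)|w|^2$.

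Let $R_\sigma$ be its inverse. If $\sigma\to0$ and $g_\sigma\rightharpoonup g$ in $L^2$, coercivity makes $R_\sigma g_\sigma$ precompact in $L^2$. Every limit solves the limit equation, so $R_\sigma g_\sigma\to R_0g$. Since $R_0$ is compact, $R_\sigma\to R_0$ in norm, locally uniformly in $(\mu,s_0)$. Apply the operator Rouché theorem [17] to $I-C_0R_\sigma(\mu)$. It shows that the characteristic values of $Q_\sigma$ converge, with multiplicities, to those of $Q_0$.

The limit is a complex harmonic oscillator [18], with eigenvalues
$$\mu_n=c\beta s_0-2(n+1)c\sqrt{D\beta},\qquad n\ge0.$$
The eigenvalue $\mu_0$ is simple, with eigenfunction $w_0=e^{-k_0|y|^2/2}$, where $k_0=\sqrt{\beta/D}$. We have $\operatorname{Im}\beta>0$ and $\operatorname{Re}(c\beta)=a_0'(U_H)/2>0$. Thus $k_0$ lies in the open first quadrant. Also $\operatorname{Re}(c\sqrt\beta)>0$, because both $c$ and $c\beta$ have positive real part.

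So $\mu_0$ is strictly the rightmost eigenvalue, and it crosses the imaginary axis as $s_0$ increases. For small $\sigma$, the intermediate value theorem gives an $s_0$ for which the corresponding eigenvalue of $\mathcal A$ is purely imaginary. Its eigenfunction is radial by simplicity and $O(2)$ symmetry. Suitably normalised, it tends to $w_0$ in $L^2(dy)$. It is bounded in $H^1$, so it also converges in $L^4$. With integrals in $y$, $\nu\to c^{-1}\int w_0^2\ne0$. This proves 1. Property 3 follows from $\omega\to\omega_H$ and $b_\infty<b_H$.

*Doses.* First-order perturbation theory gives
$$
\frac1\sigma\frac{\partial\lambda}{\partial s_j}=\frac1{\sigma\nu}\int\Big(\partial_{s_j}a-\frac{\partial_{s_j}b}{1+i\omega}\Big)w^2\ \longrightarrow\ c\beta\,\frac{\int\psi_jw_0^2}{\int w_0^2}.
$$
The phase of $w_0^2$ varies with the radius. We can therefore choose $\psi_1,\psi_2$ so that the two limits are independent over $\mathbb R$. This proves 2.

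*The cubic coefficient.* The operators $P(0)$ and $P(2i\omega)$ have uniformly bounded inverses on $L^2$. Indeed, $b-a>11$, and the imaginary part $2\omega(1-b/(1+4\omega^2))$ is bounded below by a positive constant.

In the variable $y$ their diffusion coefficient tends to zero. Checking on test functions shows that the inverses converge strongly to the constants $1/\omega_H^2$ and $-(1+2i\omega_H)/(3\omega_H^2)$. Together with the $L^4$ convergence, this gives
$$\ell\to c\,\Gamma\,\frac{\int|w_0|^2w_0^2}{\int w_0^2},$$
where $\Gamma$ is the first component of the second argument in (3), evaluated for the homogeneous kinetics with $w=1$. Both Gaussian integrals are nonzero.

Evaluate all derivatives at the Hopf level, and put $r=h'/h$ and $g=F_{uu}-2r$. Then $F_{uv}=-rb_H$ and $F_{uuv}=-fh''/\epsilon>0$. Substitution yields

$$
\Gamma=\frac{g\,(g-r\omega_H^2+ir\omega_H)}{\omega_H^2}-\frac{(g/2+ir\omega_H)\big(g+r\omega_H^2+i\omega_H(2g+r)\big)}{3\omega_H^2}+\frac{F_{uuu}}2+\frac{F_{uuv}(3-i\omega_H)}{2b_H}.
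$$

Therefore
$$
\operatorname{Im}\Gamma=-\frac{g^2-\frac32gr+r^2\omega_H^2}{3\omega_H}-\frac{F_{uuv}\,\omega_H}{2b_H}<0,
$$
since $\omega_H^2>9/16$. This proves 4. ∎

We now fix $\sigma$, normalise $\max|w|=1$, and take $\operatorname{Re}\kappa>0$. Outside the tablet, $w=\alpha K_0(\kappa|x|)$, where $K_0$ is the modified Bessel function. Uniqueness for the radial equation gives $\alpha\ne0$.

### 4.2. An array of tablets

A *layout* is a finite set $\Lambda\subset\mathbb Z^2$, divided into *terminals* and a *core*. Each terminal has exactly one lattice neighbour in $\Lambda$. This neighbour, its *port*, is a core site directly below it.

Choose a positive multiple $l$ of $2\pi/|\operatorname{Im}\kappa|$. Then $\vartheta=e^{-\kappa l}$ is real and positive, and can be made arbitrarily small. Place tablets at $x_n=Ln$ for core sites and at $x_n=Ln+(0,l)$ for terminals. Let $\Omega$ be a square containing their $3L$-neighbourhood.

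Set $J_{mn}=1$ for adjacent core sites, $J_{mn}=\vartheta$ between a terminal and its port, and $J_{mn}=0$ otherwise. For $d\in\mathbb C^\Lambda$ define the lattice field

$$
\mathcal Y_n(Z)=d_nZ_n+i\sum_mJ_{mn}Z_m+\ell|Z_n|^2Z_n. \tag{5}
$$

**Proposition 2.** *Fix the layout, $l$, $d$ and a ball in $\mathbb C^\Lambda$. Along a sequence $L\to\infty$ there are numbers $\delta\to0$ and doses for which (1) has a centre manifold as in (C). It has coordinates $Z$, covering the given ball, in which*
$$
u=U+2\sqrt\delta\,\operatorname{Re}\sum_nZ_nw(x-x_n)+o(\sqrt\delta),\qquad \dot Z=i\omega Z+\delta\big(\mathcal Y(Z)+o(1)\big).
$$
*The first error is uniform in $x$ and $Z$. The second is small in $C^1$ on the ball.*

The linear part of the proof adapts the multiple-well method of Helffer and Sjöstrand [19].

*Proof.* Put $\tau(L)=2\pi D\alpha^2K_0(\kappa L)/\nu$. We have $K_0(\kappa L)\sim\sqrt{\pi/(2\kappa L)}\,e^{-\kappa L}$ and $\operatorname{Im}\kappa\ne0$. So there is a sequence $L\to\infty$ with $\tau(L)=i\delta$, $\delta>0$. By Proposition 1, choose doses $s_n=O(\delta)$ with
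$$\lambda_n:=\lambda(s_n)=i\omega+\delta d_n.$$
All constants below are independent of $L$.

*Spectral gap.* Let $\mathcal A_n$ be the operator of tablet $n$ alone on $\mathbb R^2$. Let $\mathcal A_\infty$ be the operator of the bare dish. For some small $\gamma>0$, their resolvents are uniformly bounded on $\operatorname{Re}\lambda\ge-\gamma$ outside the discs of radius $\gamma/2$ about $\pm i\omega$. The resolvent of $\mathcal A_\infty$ is also bounded inside those discs.

Take smooth cutoffs with $\zeta_\infty^2+\sum\zeta_n^2=1$ and derivatives $O(1/L)$. Here $\zeta_n$ equals one within $L/8$ of $x_n$ and vanishes beyond $L/4$. Commutators with $\Delta$ contribute $O(1/L)$, so
$$(\lambda-\mathcal A)\sum_{n\in\Lambda\cup\{\infty\}}\zeta_n(\lambda-\mathcal A_n)^{-1}\zeta_n=I+O(1/L).$$
Since $P(\lambda)$ has index zero on $\Omega$, it follows that

$$
(\lambda-\mathcal A)^{-1}=\sum_{n\in\Lambda\cup\{\infty\}}\zeta_n(\lambda-\mathcal A_n)^{-1}\zeta_n+O(1/L). \tag{6}
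$$

Integrate (6) around $i\omega$. The spectral projection $\Pi$ is within $o(1)$ of a projection of rank $|\Lambda|$, so it has that rank. The operator $\mathcal A$ is a uniformly bounded perturbation of $\operatorname{diag}(D\Delta,0)$. Hence (6) also gives a bound $Ce^{-\gamma t}$ for its semigroup on the complement of the ranges of $\Pi$ and $\bar\Pi$.

*Coupling.* Let $(w_n,w_n/(1+\lambda_n))$ be the eigenvector of $\mathcal A_n$, continued from $e$. Its decay exponent is $\kappa+O(\delta)$, and $\delta L\to0$. Cut it off at distance more than $2L$ from all tablets, and call the result $\tilde e_n$. Then
$$
r_n:=(\mathcal A-\lambda_n)\tilde e_n=\Big(\sum_{m\ne n}\mathcal V(\cdot-x_m)w_n,\ 0\Big)+o(\delta)=O(\delta).
$$
Here $\mathcal V=(a-a_\infty)-(b-b_\infty)/(1+i\omega)$ is the compactly supported potential of the tablet with zero dose.

Consequently $e_n:=\Pi\tilde e_n=\tilde e_n+O(\delta)$. These vectors form a basis of the range of $\Pi$, with Gram matrix $\nu I+o(1)$. Symmetry of $\mathcal A$ gives
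$$\langle(\mathcal A-\lambda_n)e_n,e_m\rangle=\langle r_n,\tilde e_m\rangle+O(\delta^2).$$
For $m=n$ this is $o(\delta)$. For $m\neq n$ it is
$$
\alpha\int(\mathcal Vw)(x-x_m)K_0(\kappa|x-x_n|)\,dx+o(\delta)=2\pi D\alpha^2K_0(\kappa|x_m-x_n|)+o(\delta).
$$
The last equality uses $(-D\Delta+D\kappa^2)w=\mathcal Vw$ and the Green function $K_0(\kappa|x|)/(2\pi D)$.

Non-adjacent tablets are at distance at least $\sqrt2L-2l$, so their coupling is $o(\delta)$. Thus the matrix of $\mathcal A$ in the basis $e_n$ is
$$i\omega+\delta(\operatorname{diag}d+iJ)+o(\delta).$$

*Nonlinear terms.* The algebra and Sobolev constants of $H^2(\Omega)$ are uniform for large squares. So (C) applies with uniform bounds. A uniformly bounded polynomial change of the centre coordinates $z$ removes the quadratic and non-resonant cubic terms. It leaves
$$
\dot z=\big(i\omega+\delta(\operatorname{diag}d+iJ)+o(\delta)\big)z+\mathcal C_L(z,z,\bar z)+O(\delta|z|^2+|z|^4),
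$$
with the corresponding bound on the derivative of the remainder.

The coefficients of $\mathcal C_L$ are given, up to $o(1)$, by the multilinear version of (3) in the vectors $e_n$. Products of functions localised at different tablets tend to zero. By (6), the resolvents at $0$ and $2i\omega$ act on such functions asymptotically as the single-tablet resolvents do. Hence the $n$-th component of $\mathcal C_L$ tends to $\ell|z_n|^2z_n$. Substituting $z=\sqrt\delta Z$ finishes the proof. ∎

### 4.3. Planar arrays implement all reciprocal networks

A *reciprocal network* is a system

$$
z_j'=(Mz)_j+\ell|z_j|^2z_j,\qquad M=M^T\in\mathbb C^{N\times N}. \tag{7}
$$

Its connections may cross, whereas those of (5) cannot.

**Proposition 3.** *Fix $M=M^T$ and $N$ lattice sites whose abscissae differ pairwise by at least 2. There are a layout with these terminals and a choice of $d$ with the following property. Put $Z=\vartheta z$ on the terminals and $Z=\vartheta^2y$ on the core. As $\vartheta\to0$, system (5) is of the form (F), and its limit field is (7) with a matrix as close to $M$ as desired.*

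*Proof.* The core consists of a rectangle below the terminals, and a vertical wire from its top row to each port. Each wire has at least one site. Let
$$S=\text{adjacency matrix of the core}+\text{real diagonal matrix}+i\,\mathbf 1_{\text{bottom row}},$$
and put $d_n=iS_{nn}$ on the core.

The matrix $iS$ is Hurwitz. Indeed, taking the real part of its quadratic form shows that an eigenvector with $\operatorname{Re}\lambda\ge0$ vanishes on the bottom row. The eigenvalue equation then makes it vanish on each successive row, and along the wires.

Let $\mathsf P$ be the inclusion of the ports in the core, and put $d_n=\vartheta^2\mu$ on the terminals. Then (5) reads
$$
\dot z=\vartheta^2\big(\mu z+i\mathsf P^Ty+\ell|z|^2z\big),\qquad \dot y=iSy+i\mathsf Pz+\vartheta^4\ell|y|^2y,
$$
with cubic terms taken componentwise. The limit matrix is $\mu I-i\Sigma^{-1}$, where $\Sigma$ is the Schur complement of $S$ onto the ports.

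Let $\mathfrak S_N$ be the Siegel half-space of complex symmetric matrices with positive definite imaginary part. For large real $\mu$, the required matrix $\Sigma=(i(M-\mu I))^{-1}$ lies in $\mathfrak S_N$. It therefore suffices to show that the attainable matrices $\Sigma$ are dense in $\mathfrak S_N$.

Let the rectangle have width $n_0$, and let $J_0$ be the adjacency matrix of a row. Eliminate the rows from the bottom, starting with $J_0+iI\in\mathfrak S_{n_0}$. Each row acts by $\Sigma\mapsto J_0+E-\Sigma^{-1}$, where $E$ is any real diagonal matrix. This is the Möbius action of the symplectic matrix
$$
\mathsf T(E)=\mathsf u(J_0+E)\,\mathsf R,\qquad \mathsf u(B)=\begin{pmatrix}I&B\\0&I\end{pmatrix},\qquad \mathsf R=\begin{pmatrix}0&-I\\I&0\end{pmatrix}.
$$
These are the transfer matrices of the Anderson model on a strip. Goldsheid and Margulis [20] studied the group they generate. We give the density argument needed here.

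Let $\mathcal G$ be the closed semigroup generated by all $\mathsf T(E)$. The eigenvalues of $J_0$ lie in $(-2,2)$, so $\mathsf T(0)$ is conjugate to a direct sum of rotations. Its inverse is thus a limit of its positive powers, and lies in $\mathcal G$. Hence $\mathcal G$ contains $\mathsf u(E)$ and $\mathsf R^{-1}\mathsf u(E)\mathsf R$ for all diagonal $E$. It follows that $\mathcal G$ is a group containing $SL_2(\mathbb R)^{n_0}$. In particular it contains $\mathsf R$, and therefore $\mathsf u(J_0)$.

Conjugate $\mathsf u(J_0)$ by diagonal matrices and pass to limits. This gives $\mathsf u(B)$ for every symmetric $B$ supported on a single pair of adjacent indices. Conjugation by a quarter turn in either of those two coordinate planes gives $\operatorname{diag}(g,g^{-T})$, where $g$ is an elementary transvection between the adjacent indices. Together with diagonal matrices, these transvections generate $GL_{n_0}(\mathbb R)$. Conjugating $\mathsf u(E)$ now gives $\mathsf u(B)$ for all real symmetric $B$.

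So $\mathcal G$ contains all maps $\Sigma\mapsto g\Sigma g^T+B$, and these act transitively on $\mathfrak S_{n_0}$. The Schur complements onto the top row are therefore dense in $\mathfrak S_{n_0}$.

Eliminating the top-row sites without wires is a continuous map onto $\mathfrak S_N$. Surjectivity is seen on block-diagonal matrices. Finally, give the wire sites zero diagonal entries. Moving one step up wire $j$ replaces $\Sigma$ by
$$
\Sigma'_{jj}=-\frac1{\Sigma_{jj}},\qquad \Sigma'_{jm}=-\frac{\Sigma_{jm}}{\Sigma_{jj}},\qquad \Sigma'_{mn}=\Sigma_{mn}-\frac{\Sigma_{mj}\Sigma_{jn}}{\Sigma_{jj}}\quad(m,n\ne j).
$$
This is a symplectic quarter turn, hence a homeomorphism of $\mathfrak S_N$. Density is preserved. ∎

### 4.4. Reciprocal networks implement all flows

Consider a field on $\mathbb C^N$ that commutes with multiplication by $e^{i\theta}$. We say that it *carries $X$ within $\eta$* if there is an equivariant $C^1$ embedding $\iota$ of $\mathcal M\times S^1$ onto a normally attracting manifold with the following property. After a constant rescaling of time, the induced flow is within $\eta$ of $\Phi_t\times\mathrm{id}$ in $C^1$ for $0\le t\le1$.

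This property passes through (P) and (F) for equivariant systems, with arbitrarily small loss. The persistent manifold is rotation invariant by uniqueness. We parametrise it using an equivariant retraction onto the old manifold.

**Proposition 4.** *For $X$, $\rho_j$ and $\eta$ as in Finding 1, some network (7) carries $X$ within $\eta$. Moreover, $|\iota_j(m,\theta)-e^{i\theta}\rho_j(m)|<\eta$ for $j\le k$, and $|\iota_j|<\eta$ for $j>k$.*

*Proof.* Each of the following steps introduces an arbitrarily small error.

*Step 1: a quadratic field.* This is a familiar step in realisation arguments; compare [8, 9]. Embed $\mathcal M$ in a Euclidean space so that its first $k$ coordinates are the $\rho_j$. Extend $X$ to a tubular neighbourhood, adding a strong normal contraction. Approximate the extension in $C^1$ by a polynomial field, and apply (P).

For every monomial of degree at least two, up to the degree of the field, introduce a fast variable. Let it relax to the product of a coordinate and the variable representing a monomial of one degree less. The fast Jacobian is triangular with diagonal $-1$, so (F) applies. We obtain a quadratic field
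$$Q(x)=Q_0+Q_1x+Q_2(x,x)$$
on some $\mathbb R^n$. It has a normally attracting copy of $\mathcal M$, with nearly the required flow and coordinates.

*Step 2: a complex gradient.* For $(\xi_0,\xi)\in\mathbb C\times\mathbb C^n$ put
$$
Y_0=K(1-|\xi_0|^2)\xi_0,\qquad Y=K(\xi_0^2\bar\xi-\xi)+Q_0\xi_0+Q_1\xi+\bar\xi_0Q_2(\xi,\xi).
$$
Introduce dual variables $(\pi_0,\pi)$, write $\mathbf x=(\xi_0,\xi,\pi_0,\pi)$, and let $\mathcal P=\pi_0Y_0+\pi\cdot Y$. The dot product is bilinear. Consider

$$
\mathsf G\mathbf x'=\partial_{\mathbf x}\mathcal P,\qquad \mathsf G=\begin{pmatrix}0&I\\I&0\end{pmatrix}, \tag{8}
$$

where $\partial_{\mathbf x}$ is the holomorphic Wirtinger derivative. The doubling of variables is analogous to the cotangent lift used by Tao [21]. Explicitly, $\xi_0'=Y_0$, $\xi'=Y$, and
$$
\pi_0'=K(1-2|\xi_0|^2)\pi_0+\pi\cdot(2K\xi_0\bar\xi+Q_0),\qquad \pi'=-K\pi+\big(Q_1+2\bar\xi_0Q_2(\xi,\cdot)\big)^T\pi .
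$$

The set where $\xi_0=e^{i\theta}$, $\xi=e^{i\theta}x$ with $x\in\mathbb R^n$, and $\pi_0=\pi=0$ is invariant. On it $\theta'=0$ and $x'=Q(x)$, for every $K$.

Use $|\xi_0|-1$, $\operatorname{Im}(e^{-i\theta}\xi)$, $\pi_0$ and $\pi$ as normal coordinates. Over a compact set of $x$, their linearised equations are block triangular. The diagonal blocks are $-2K$, $-2K+O(1)$, $-K$ and $-K+O(1)$. The normal contraction is therefore arbitrarily strong for large $K$, and (8) carries $X$. Fix such a $K$.

Observe that $\mathcal P=\frac12\mathbf x^T\mathsf A\mathbf x+\mathcal P_{31}$. Here $\mathsf A$ is symmetric, and $\mathcal P_{31}$ has degree three in $\mathbf x$ and degree one in $\bar{\mathbf x}$.

*Step 3: decomposition.* We claim that, for any $t>0$, there are finitely many complex vectors $b_j$ with

$$
\sum_jb_jb_j^T=\mathsf G,\qquad \frac\ell3\sum_j(b_j\cdot\mathbf x)^3\,\overline{b_j\cdot\mathbf x}=\mathcal P_{31}, \tag{9}
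$$

such that $b_j\cdot\mathbf x=\xi_j$ for $1\le j\le k$, and $|b_j|\le t$ for $j>k$.

Consider all finite sums of pairs $\big(bb^T,(b\cdot\mathbf x)^3\overline{b\cdot\mathbf x}\big)$ with $|b|\le t$. Replacing $b$ by $e^{i\varphi}b$ multiplies a pair by $e^{2i\varphi}$. Every complex number is a sum of numbers of modulus one, so these sums form a complex vector space.

Comparing $b$ with $b/2$ separates the two components of a pair. The first components span all symmetric matrices. The second components span all polynomials of bidegree $(3,1)$, because the monomials in $(b,\bar b)$ are linearly independent on a ball. So every pair is attained. Since $\ell\ne0$, we can attain the pair that remains after subtracting the $k$ prescribed terms. This proves the claim.

*Step 4: the network.* Let $B$ have rows $b_j^T$, so that $B^TB=\mathsf G$. The matrix $\Pi_B=B\mathsf G^{-1}B^T$ is a symmetric projection. Put
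$$M=B\mathsf G^{-1}\mathsf A\mathsf G^{-1}B^T-K'(I-\Pi_B).$$
This matrix is symmetric. Writing $z=B\mathbf x+y$ with $B^Ty=0$ turns (7) into
$$
\mathsf G\mathbf x'=\mathsf A\mathbf x+\ell B^T(|z|^2z),\qquad y'=-K'y+\ell(I-\Pi_B)(|z|^2z).
$$
By (9), the limit field as $K'\to\infty$ is (8). So the network carries $X$, by (F).

On its manifold, $z_j$ is close to $b_j\cdot\mathbf x$. The compact manifold of (8) was fixed before $t$ was chosen. Taking $t$ small and then $K'$ large gives the bounds on $\iota$. ∎

### 4.5. Proof of Finding 1

Apply Proposition 4 with an accuracy much smaller than $\eta$. For a large $R_0$, choose the first $k$ terminals at lattice points $n_j$ with $|n_j/R_0-p_j|<\eta/2$, and with abscissae differing pairwise by at least 2. Put the other terminals in further columns.

Apply Proposition 3, then (P) and (F), and fix a small $\vartheta$. The lattice field $\mathcal Y$ now carries $X$, with some time unit $T_0$. On its manifold, $Z_{n_j}/\vartheta$ is close to $e^{i\theta}\rho_j(m)$ for $j\le k$. All other components of $Z/\vartheta$ are small.

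Apply Proposition 2 on a ball containing this manifold in its interior. Choose $T\in(2\pi/\omega)\mathbb Z$ with $\delta T\to T_0$. Pass to the rotating coordinates $e^{-i\omega t}Z$, and apply Gronwall's inequality to the equation and its linearisation. For $t$ up to any fixed multiple of $T$, the time-$t$ map on the centre manifold differs by $o(1)$ in $C^1$ from $e^{i\omega t}$ times the time-$\delta t$ map of $\mathcal Y$.

By (P), applied to a suitable multiple of $T$, there is a nearby attracting invariant manifold for that map. Its image under a short-time flow map is another nearby invariant manifold. By uniqueness, the manifold is invariant under the flow. By (C), it attracts an open neighbourhood in $\mathcal X$. This proves (a), and the comparison of flows proves (b).

Finally, take $A=2\vartheta\sqrt\delta$ and $R=R_0L$. The number of tablets is fixed, and the overlaps of their profiles vanish as $L\to\infty$. The expansion of $u$ in Proposition 2 therefore gives (c). ∎

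## 5. Possible applications

### 5.1. Planar routes

**Proposition 5.** *Let $\gamma_0:\mathcal M\to\mathbb R^2$ be smooth and let $0<\eta_0<1$. The tablets in Finding 1 can be chosen so that, in every state $\Psi(m,\theta)$, we have $|u-U|\le\eta_0A$ outside the disc of radius $3\eta_0R$ about $R\gamma_0(m)$. At some point of this disc, the maximum of $|u-U|$ over $\theta$ is at least $(1-\eta_0)A$.*

*Proof.* Let the points $p_j$ form an $\eta_0$-net of $\gamma_0(\mathcal M)$. Choose $\rho_j$ with values in $[0,1]$, equal to one where $|\gamma_0-p_j|\le\eta_0$ and to zero where $|\gamma_0-p_j|\ge2\eta_0$. Apply Finding 1 with $\eta=\eta_0/2$. Take the scale and the spacing large, and use the decay of $w$. ∎

Take $\mathcal M$ to be a circle with uniform rotation. The active zone then follows any prescribed closed route, including a self-intersecting one, and repeats it indefinitely. The field never changes, so the direction taken at a crossing is determined by the state of the medium. Other choices of the $\rho_j$ prescribe splitting, merging and annihilation of active zones, the routines observed in [4].

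### 5.2. Strange attractors

**Proposition 6.** *For every $n\geq1$ there is a tablet field with a compact attracting invariant manifold on which every orbit has $n$ uniformly expanding directions. The flow on this manifold has positive topological entropy and no stable periodic orbit.*

*Proof.* Let $\Phi_t$ be the suspension of the toral automorphism $\bigoplus_{j=1}^n\begin{pmatrix}2&1\\1&1\end{pmatrix}^j$. The map $\Phi_1\times\mathrm{id}$ strictly preserves and expands a narrow cone field around its $n$-dimensional unstable bundle. It does the same around its strongest unstable line. Both properties are $C^1$-open, so they hold for $\Psi^{-1}S_T\Psi$ when $\eta$ is small. The first gives the expanding directions and excludes stable periodic orbits.

For the entropy, take a curve of small fixed length tangent to the second cone field. A fixed iterate stretches it enough to contain two curves of the same length, a definite distance apart. Repeating this $j$ times gives $2^j$ separated orbit segments. ∎

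## 6. Discussion

The simulations in [4] showed a fixed attractor and a cycle. We have proved that the same equations, with the same kinetic constants and substrate, approximate every smooth flow on a closed manifold and display it at prescribed places in the dish. Compared with [9], the diffusion coefficients are not adjusted, one of them is zero, and a single scalar field suffices. Our conclusion includes a fast phase, which [9] does not need. Finding 2 shows that some such addition is unavoidable here.

The result has limits. Our tablets are smooth local wells of excitability, whereas [4] uses a distance-dependent attractant and impassable obstacles. Our active zone is a small oscillation handed from tablet to tablet, rather than a large wave-fragment. Its amplitude and speed are exponentially small in the tablet spacing, and the doses must be correspondingly precise. Attraction is local, and the attractors of Proposition 6 are not claimed to be transitive or uniformly hyperbolic.

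All conclusions concern the equations, and no claim is made about living plasmodium. Whether large wave-fragments can be programmed with the same generality is not settled by this work.
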